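# Linear orders and trees are not universal for degree spectra, even up to jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedman and Stanley coded every countable structure by a tree and by a linear order. We show that every such coding, however non-uniform, loses computational information: there is one structure which, for every computable ordinal β, is not equivalent up to β jumps to any linear order or labeled tree. We also find the exact Scott rank at which the loss begins. For infinite β, a structure of Scott rank at most β·ω+1 can be recovered from its tree of tuples with β jumps, while at rank β·ω+2 no coding by a linear order or tree works. This answers a question of Gonzalez, Harrison-Trainor and Knight, contrary to their expectation.

## 1. Introduction

Structures are countably infinite. A *copy* of a structure is an isomorphic structure with domain ω. **Linear orders and trees may carry countably many unary predicates.** Trees are rooted, have all nodes at finite levels, and are given by the parent function. The Scott rank of a structure is the least α such that all automorphism orbits are $\Sigma_\alpha$-definable [Mo].

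### Previous results

The degree spectrum of a structure is the set of Turing degrees that compute a copy of it. Graphs realize every degree spectrum [HKSS]. Pure linear orders do not [Ri], but that obstruction disappears after two jumps [AJK], and linear orders realize spectra as complicated as the non-hyperarithmetic degrees [GMS]. Moreover, Friedman and Stanley [FS] computably turn any structure $A$ into a labeled tree $T_A$, its *tree of tuples*, and then into a linear order. Each determines $A$ up to isomorphism. It is therefore natural to ask whether trees and linear orders are universal once some jumps are allowed.

The known negative results concern uniform codings or this particular coding.

* Linear orders and trees are not faithfully Borel complete [Ga; see also GH, HK], unlike Boolean algebras [GHM]. The Friedman–Stanley embeddings cannot be inverted by uniform interpretations [HM, KSV].
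* For each computable α there is a structure $A$ with no $\Delta^0_\alpha$ copy such that $T_A$ has a computable copy (Harrison-Trainor and Montalbán [HM]).
* Gonzalez, Harrison-Trainor and Knight [GHK] recover structures of Scott rank at most α from $T_A$ by a $\Delta^0_\alpha$ operator, and prove this optimal for finite α. They state their belief that it is always optimal, and ask whether it can be improved for α ≥ ω+1 (Question 4.5).

These results leave open that each structure is equivalent to some better chosen tree or linear order. To my knowledge, it was not even known whether every degree spectrum is that of a labeled tree.

### New results

**Theorem A.** *Let $\mathfrak F$ be any countable family of Borel maps between spaces of structures. There is a structure $A$, in a fixed finite relational language, such that no linear order or tree $L$ satisfies both of the following:*

1. *every copy of $A$ is sent to a copy of $L$ by some map in $\mathfrak F$;*
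2. *every copy of $L$ is sent to a copy of $A$ by some map in $\mathfrak F$.*

*Suppose $\kappa=\omega^\delta$ with $1\le\delta<\omega_1$, and each map in $\mathfrak F$ is $\mathbf\Sigma^0_\rho$-measurable for some $\rho<\kappa$. Then $A$ can be chosen of Scott rank at most $\kappa+2$.*

Call two structures *β-jump equivalent* if the βth jump of every copy of either one computes a copy of the other. No uniformity is required.

**Corollary B.** *There is a single structure $A$ that is not β-jump equivalent to any linear order or tree, for any computable β. In particular, no linear order or tree has the same βth jump spectrum as $A$, and none has spectrum $\{\mathbf d:\mathbf d^{(\beta)}\text{ computes a copy of }A\}$.*

**Theorem C.** *Let β be an infinite computable ordinal.*

1. *One Turing functional computes a copy of $A$ from $T^{(\beta)}$ whenever $T\cong T_A$ and $A$ has Scott rank at most $\beta\cdot\omega+1$.*
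2. *Some structure of Scott rank $\beta\cdot\omega+2$ is not β-jump equivalent to any linear order or tree.*

*Both parts relativize to any oracle.*

For example, a $\Delta^0_\omega$ operator recovers all structures of Scott rank at most $\omega^2+1$. In general, [GHK, Question 4.5] has the following answer: for α ≥ ω+1, a $\mathbf\Delta^0_\beta$ operator with β < α suffices unless $\alpha=\omega^\delta$ with δ a limit ordinal.

Together with the finite case in [GHK], Theorem C gives one rule for all ranks:

> β jumps recover all structures of Scott rank at most α from their trees of tuples if and only if $\beta+\gamma\ge 2\cdot\gamma$ for every $\gamma<\alpha$.

The same inequality appears in the work of Andrews, Gonzalez and Zhu on Scott sentences [AGZ].

### Method

Our structure is a generic graph whose vertices carry generic sets of numbers as labels. The labels are hidden so that they can only be enumerated. A decoder must read each label from some region of a copy of $L$. If it reads two labels from independent regions, it cannot know the edge between the two vertices. So it must read all labels along one nested sequence of regions. We enumerate $L$ so that a chosen vertex never appears there.

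Enumerated labels also underlie the example in [HM], and hiding information in pairs of ordinals follows [GHKMMS]. We use forcing with enumerations [AKMS], and finite supports as in Cohen's symmetric models. Theorem C(1) extends to transfinitely many levels the idea from [GHK] of modifying requests as they are passed down between workers.

Sections 2–5 prove Theorem A, Section 6 proves Theorem C(1), and Section 7 deduces the rest.

## 2. The structures

Fix $\kappa=\omega^\delta$ as in Theorem A; such a κ exists for every countable $\mathfrak F$. Write $\equiv_\kappa$ for agreement on $\Sigma_\kappa$ formulas. As κ is a limit, this means that the second player wins each back-and-forth game with clock below κ.

Fix copies $N$ of $\omega^\kappa$ and $P$ of $\omega^\kappa\cdot2$. We use the following standard facts about ordinals [AK].

* $N\equiv_\kappa P$. Comparing intervals, for each tuple $\bar b$ in $N$ there is $\bar b'$ in $P$ with $(N,\bar b)\equiv_\kappa(P,\bar b')$.
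* The sentence "there is a nonzero multiple of $\omega^\kappa$" is $\Sigma_{\kappa+1}$. It is true in $P$ and false in $N$.
* Every element of $N$ or $P$ is $\Sigma_{\kappa+1}$-definable.

Let Ω be the Polish space of graphs on the vertex set $V=\omega$ in which each vertex $v$ has a *label* $\ell(v)\subseteq\omega$. Put $\ell(X)=\bigcup_{v\in X}\ell(v)$. Call $G\in\Omega$ *rich* if:

* for each finite $F\subseteq V$ and each $n$, infinitely many vertices $x$ have any prescribed neighbors in $F$ and any prescribed value of $\ell(x)\cap n$;
* $\ell(v)\not\subseteq\ell(X)$ whenever $X$ is finite and $v\notin X$.

Rich graphs form a comeager set.

The structure $A_G$ has domain $D=V\sqcup\omega\sqcup(V\times\omega\times\omega)$, with predicates for the three sorts. It has the edges of $G$ on $V$ and the usual order on ω. A ternary relation attaches the *block* $\{(v,j)\}\times\omega$ to $v$ and $j$. This block is ordered as $P$ if $j\in\ell(v)$ and as $N$ otherwise.

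Thus "$j\in\ell(x)$" is a $\Sigma_{\kappa+1}$ formula. If $G$ is rich, each vertex $v$ is defined by the $\Pi_{\kappa+1}$ formula "$\ell(x)\subseteq\ell(v)$". Every element is then $\Sigma_{\kappa+2}$-definable, so $A_G$ has Scott rank at most $\kappa+2$.

Vertices $x,v\notin F$ are *$(F,n)$-twins* if they have the same neighbors in $F$ and $\ell(x)\cap n=\ell(v)\cap n$. A tuple from $D$ *mentions* $v$ if it contains $v$ or a point in a block of $v$. Given a tuple $s(v)$, we get $s(x)$ by replacing $v$ by $x$ and each $(v,j,k)$ by $(x,j,k)$.

**Lemma 2.1.** *Let $G$ be rich. Let $F\not\ni v$ be a finite set containing the other vertices mentioned by $s(v)$, and let $n$ exceed every $j$ such that $s(v)$ meets the block $(v,j)$.*

*(a) $s(x)\equiv_\kappa s(v)$ for every $(F,n)$-twin $x$ of $v$.*

*(b) If a $\Sigma_{\kappa+1}$ formula holds of $s(v)$, there is a finite $Y\subseteq\ell(v)$ such that it holds of $s(x)$ for every $(F,n)$-twin $x$ of $v$ with $Y\subseteq\ell(x)$.*

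*Proof.* Call two tuples *matched* if there is an isomorphism $f$ between the unlabeled graphs on the vertices they mention such that:

* corresponding entries are $u$ and $f(u)$, or are the same number, or lie in blocks $(u,j)$ and $(f(u),j)$;
* within each such pair of blocks, the two subtuples are $\equiv_\kappa$.

Matched tuples are $\equiv_\kappa$. Indeed, the second player extends $f$ using richness and plays separately in each pair of blocks, using $N\equiv_\kappa P$ in new blocks. This gives (a).

For (b), extend $s(v)$ by witnesses to a tuple $s^+$ satisfying a $\Pi_\kappa$ formula that implies the given one. Let $Y$ consist of those $j\in\ell(v)$ for which $s^+$ meets the block $(v,j)$. Given $x$, we extend $s(x)$ to a tuple matched with $s^+$.

By richness, send the newly mentioned vertices to vertices with the right edges and the same relevant label bits. Where corresponding blocks have the same type, copy the entries. The only other case is a block $(v,j)$ of type $N$, not met by $s(v)$, with $(x,j)$ of type $P$. There we use the first fact about ordinals. ∎

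## 3. Strings and forcing

Let $L$ be a linear order or tree. A *string* is a finite sequence $q=(c_0,\dots,c_{n-1})$ of distinct elements of $L$. In a tree we also require each nonroot entry to be preceded by its parent. The *shape* of $q$ is its atomic type without the unary predicates.

The *territory* $K_q(m)$ of an index $m$ is defined as follows.

* In a tree, it is the subtree rooted at $c_m$.
* In a linear order, it is the interval containing $c_m$ among those cut out by $c_0,\dots,c_{m-1}$.

If $k>m$ and $c_k\in K_q(m)$, then $k$ is a *descendant* of $m$, and $m$ is an *ancestor* of $k$. For linear orders this is the usual binary search tree. The endpoints of $K_q(m)$ occur at ancestors of $m$, and incomparable indices have disjoint territories.

The *strict history* $h_q^-(m)$ is the subsequence indexed by the ancestors of $m$. The *history* $h_q(m)$ is $h_q^-(m)$ followed by $c_m$. When $m$ is fixed, put:

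* $q^{\rm in}$ = the subsequence indexed by $m$, its ancestors and its descendants;
* $q^{\rm out}$ = the result of deleting $m$ and its descendants from $q$.

Both are strings, their histories are histories of $q$, and they overlap in $h_q^-(m)$.

**Lemma 3.1.** *Two strings of the same shape whose corresponding histories are automorphic are automorphic.*

*Proof.* Inductively, assume they agree before index $m$. Take an automorphism σ fixing the strict history of $m$ and sending $c_m$ to $c'_m$. In a linear order, apply σ on the territory of $m$ and the identity elsewhere. In a tree, if $c_m\ne c'_m$, exchange their subtrees using σ and $\sigma^{-1}$. The strings now agree through $m$. ∎

The next lemma is of Feferman–Vaught type (compare [GH, HK]). It is important that it takes place inside one fixed countable structure.

**Lemma 3.2.** *Fix $q$ and $m$, and let Γ be $\Sigma_\gamma$ or $\Pi_\gamma$. If $\varphi\in\Gamma$ holds of $q$, there are $\varphi^{\rm in},\varphi^{\rm out}\in\Gamma$, true of $q^{\rm in},q^{\rm out}$ respectively, with the following property. If a string $r$ in $L$ has the shape of $q$, has $h_r^-(m)=h_q^-(m)$, and its two parts satisfy these formulas, then $r$ satisfies φ.*

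*Proof.* Induct on γ. The quantifier-free case is immediate.

The $\Pi_\gamma$ case follows from the $\Sigma_\gamma$ case. Since $L$ is countable, one $\Pi_\gamma$ formula true of $q^{\rm in}$ implies in $L$ all the others true of it, and likewise for $q^{\rm out}$. If the parts of $r$ satisfy these two formulas, every $\Sigma_\gamma$ fact about them holds of the parts of $q$. So if $r$ satisfied $\neg\varphi$, the $\Sigma_\gamma$ case applied to $r$ would show that $q$ does too.

For the $\Sigma_\gamma$ case, extend $q$ to a string $q^+$ satisfying a $\Pi_\varepsilon$ formula ψ, with $\varepsilon<\gamma$, that witnesses φ.

In a linear order, apply the inductive hypothesis to ψ, conjoin the shapes of the two parts, and quantify out the new entries. The new entries of one part lie inside the territory of $m$, and those of the other lie outside it. So any witnesses for $r$ combine into a string of the shape of $q^+$.

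In a tree we may assume $m>0$. Write $h=h_q^-(m)$. Let $b_1,\dots,b_s$ be the siblings of $c_m$ in $q^+\setminus q$, and let $B_j$ be the part of $q^+$ in the subtree at $b_j$. Repeated use of the inductive hypothesis gives $\Pi_\varepsilon$ formulas $\psi_j$ for $(h,B_j)$, $\psi^{\rm in}$ for $(q^+)^{\rm in}$, and $\psi^{\rm out}$ for the remainder together with $h$. Jointly they imply ψ for strings with the same $h$ and the shape of $q^+$. We may assume each specifies the shape of its part.

Let $X_j$ be the set of children of the parent of $c_m$ whose subtree contains a tuple $B$ with $\psi_j(h,B)$. This set is $\Sigma_\gamma$-definable over $h$.

Form $\varphi^{\rm in}$ and $\varphi^{\rm out}$ by quantifying out the new entries of $\psi^{\rm in}$ and $\psi^{\rm out}$. In addition, for each finite $X_j$ and each entry $c\notin X_j$ of the relevant part of $q$, conjoin the $\Sigma_\gamma$ assertion that $X_j$ has at least $|X_j|$ elements different from $c$.

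Suppose $r$ satisfies the resulting conditions. For any union $X$ of finite sets $X_j$, the extra assertions give $|X\setminus r|\ge|X\setminus q|$. The sets $X_j\setminus q$ have distinct representatives $b_j$. By Hall's theorem, so do the sets $X_j\setminus r$. Hence $r$ extends to a string of the shape of $q^+$ satisfying ψ. ∎

### Decoders

A *decoder* is a map Ψ from structures in the language of $L$ to Ω for which the following conditions on the input define $\mathbf\Sigma^0_{\kappa+1}$ sets:

$$j\in\ell^\Psi(i),\qquad i\text{ is adjacent to }j,\qquad i\text{ is not adjacent to }j.$$

Here $\ell^\Psi$ denotes labels in the output. Fix countably many decoders, and Borel codes for all these sets.

Define forcing by recursion on the codes. An open set is given by a disjunction of finitary quantifier-free formulas, and a string forces it if it satisfies one of them. If $B$ is the union of the complements of sets $B_n$ of lower rank, then $p$ forces $B$ if, for some $n$, no string extending $p$ forces $B_n$.

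Forcing persists under extension. Forcing a $\mathbf\Sigma^0_\gamma$ set is $\Sigma_\gamma$-definable, by formulas depending only on the code and on whether we are treating orders or trees. Forcing a $\mathbf\Sigma^0_{\kappa+1}$ set is a disjunction of $\Pi_\kappa$ conditions, so it too is invariant under $\equiv_\kappa$.

For a decoder Ψ put

$$U_i(p)=\{j:\text{some extension of }p\text{ forces }j\in\ell^\Psi(i)\}.$$

The condition $j\in U_i(p)$ is $\Sigma_{\kappa+1}$ in $p$. Given a rich $G$, say that $p$ *captures* the vertex $u$ of $G$ *at $i$* if $U_i(p)\subseteq\ell(u)$. Capturing persists under extension.

An *enumeration* is a bijection $H:\omega\to L$ whose initial segments are strings. It gives a copy $L_H$ of $L$. Consider the following countably many sets of strings, all invariant under $\equiv_\kappa$:

* the strings forcing $B$, for each of our codes and subcodes $B$;
* the strings forcing $j\in\ell^\Psi(i)$ for some $j\notin\ell(u)$, for each $\Psi$, $i$ and $u$.

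Call $H$ *generic* if, for each of these sets, some initial segment of $H$ belongs to it or has no extension in it. For generic $H$, induction on codes shows that a label or adjacency fact holds in $\Psi(L_H)$ exactly when an initial segment forces it. Consequently:

**(F1)** $\ell^\Psi(i)\subseteq U_i(p)$ for every initial segment $p$ of $H$.

**(F2)** If $\ell^\Psi(i)=\ell(u)$, then some initial segment of $H$ captures $u$ at $i$.

A string $p$ *defeats* Ψ if $\Psi(L_H)\not\cong G$ for every generic $H$ extending $p$. Isomorphisms in Ω preserve labels.

## 4. Names and supports

Fix $\Phi\in\mathfrak F$ and a finite injective sequence $s_0$ from $D$. Let $S_0$ be the set of vertices it mentions. For a bijection $g:\omega\to D$, put $L(G,g)=\Phi(g^{-1}A_G)$. Write $[s]$ for the set of bijections extending $s$.

A *name* is a pair $t=(s,\bar\imath)$, where $s$ is a finite injective extension of $s_0$ and $\bar\imath$ is a tuple from ω. It mentions the vertices that $s$ mentions, and substitution in $t$ means substitution in $s$. It is *valid* for $G$ if the isomorphism type of $(L(G,g),\bar\imath)$ is constant on a comeager subset of $[s]$. That type is its *value*.

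A *statement* is a finite assertion built with connectives, and with quantifiers over vertices, numbers and names, from:

* facts about equality, edges and labels in $G$;
* syntactic operations and relations on names, namely substitution, taking subtuples and mentioning;
* validity of names and equality of their values;
* satisfaction, by the value of a name, of a formula from a fixed countable list.

The list contains the atomic formulas and the formulas defining $j\in U_i(p)$ for our decoders.

There are countably many statements. Analytic sets are closed under category quantifiers [Ke, 29.22], so each statement defines a subset of Ω in the σ-algebra generated by the analytic sets. This subset has the Baire property.

The *parameters* of a statement $\theta(x)$ are the members of $S_0$ and the fixed vertices occurring in it or in its names. A permutation π of $V$ acts on $D$, on Ω and on names, and $L(\pi G,\pi g)=L(G,g)$. Hence, if π fixes the parameters and $v$ is not a parameter, $\theta(v)$ holds for $G$ exactly when $\theta(\pi v)$ holds for $\pi G$.

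**Lemma 4.1.** *For comeager many $G$ the following holds. If $\theta(v)$ is true and $F\not\ni v$ is a finite set containing its parameters, then there is $n$ such that θ holds of every $(F,n)$-twin of $v$.*

*Proof.* Choose a comeager set $C$ of rich graphs, invariant under finitely supported permutations, on which every statement agrees with an open set. Let $G\in C$ satisfy $\theta(v)$. Within $C$, this is guaranteed by the edges and the first $n$ label bits on some finite set $F\cup\{v\}\cup Z$.

Let $v'$ be an $(F,n)$-twin of $v$. By richness there is $Z'$ such that $F\cup\{v'\}\cup Z'$ carries the same finite information. Take a finitely supported π fixing $F$ and sending $v'$ to $v$ and $Z'$ to $Z$ accordingly. Then $\pi G$ satisfies $\theta(v)$, so $G$ satisfies $\theta(v')$. ∎

**Until the end of Theorem 5.5, fix such a rich $G$, and assume that $L(G,g)\cong L$ for comeager many $g\in[s_0]$.**

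Each valid name now names an automorphism orbit in $L$. Conversely, every tuple $\bar c$ has a name. For some $\bar\imath$, the Borel set of $g\in[s_0]$ with $(L(G,g),\bar\imath)\cong(L,\bar c)$ is nonmeager, and hence comeager in some $[s]$.

Since $\rho+\kappa=\kappa$ for $\rho<\kappa$, preimages under maps in $\mathfrak F$ preserve the classes $\mathbf\Sigma^0_\kappa$ and $\mathbf\Sigma^0_{\kappa+1}$. Vaught's theorem [Va] says that, for a $\mathbf\Sigma^0_\gamma$ set $B$ of structures, "$g^{-1}A\in B$ for nonmeager many $g\in[s]$" is expressed by a $\Sigma_\gamma$ formula about $s$ in $A$. So each $\Sigma_\kappa$ or $\Sigma_{\kappa+1}$ property of the value of $(s,\bar\imath)$ is a property of $s$ of the same complexity. Therefore **Lemma 2.1 also holds for the tuples named by valid names $t(v)$ and $t(x)$.**

The *support* $\operatorname{supp}(\bar c)$ is the finite set of vertices mentioned by every name of $\bar c$. Passing to a subtuple cannot increase the support, and the empty tuple has support $S_0$. An index $m$ of a string $q$ *introduces* the vertices in

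$$\operatorname{supp}(h_q(m))\setminus\operatorname{supp}(h_q^-(m)).$$

A vertex may be introduced at several incomparable indices.

**Lemma 4.2.**

*(a) A tuple has a name avoiding any given finite set disjoint from its support.*

*(b) The support of a string consists of $S_0$ and the vertices introduced at its indices.*

*(c) A string that captures a vertex outside its support defeats Ψ.*

*Proof.* (a) Suppose $t(v)$ and $t'$ name the tuple, and $t'$ does not mention $v$. Apply Lemma 4.1 to "$t(x)$ and $t'$ have the same value" to replace $v$ by a new vertex. Repeat for each unwanted vertex.

(b) One inclusion is clear. Suppose $v\notin S_0$ is introduced nowhere. Then each history has a name not mentioning $v$. Let $t(v)$ name the string. By Lemma 4.1, for some new $v'$, the name $t(v')$ names a string of the same shape whose histories have those same names. By Lemma 3.1 it names the original string.

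(c) Apply Lemma 4.1 using a name that avoids the captured vertex. The string captures a second vertex at the same $i$. No label of $G$ is contained in the labels of two distinct vertices, so (F1) applies. ∎

The next lemma is the main tool. It replaces one occurrence of a vertex while controlling what a decoder can enumerate.

**Lemma 4.3 (moving a vertex).** *Suppose index $m$ of $q$ introduces $v$. There are a vertex $v'$, outside any given finite set, and a string $q'\equiv_\kappa q$ such that:*

*(a) $q'$ differs from $q$ only at $m$ and its descendants. Index $m$ introduces $v'$ in place of $v$, and all other introductions are unchanged.*

*Given a decoder, a number $i$ and a finite set $X$ with $U_i(q)\subseteq\ell(X)$, we can also ensure:*

*(b) $U_i(q')\subseteq\ell(X')$, where*

$$X'=\begin{cases}X&\text{if }v\notin X,\\ (X\setminus\{v\})\cup\{v'\}&\text{if }v\in X\text{ and no other index introduces }v,\\ X\cup\{v'\}&\text{otherwise.}\end{cases}$$

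*In addition, we can ensure either one of the following:*

*(c) For a given $y\notin\operatorname{supp}(q^{\rm in})$, adjacency between $v'$ and $y$ is as we prescribe.*

*(d) If $L$ is a linear order, the new entry at $m$ satisfies $c'_m\le c_m$, or, if we prefer, $c'_m\ge c_m$.*

*Proof.* Put $h=h_q^-(m)$. Choose names $t(v)$ for $q^{\rm in}$, $t^*(v)$ for $q^{\rm out}$, and $t_0$ for $h$. By Lemma 4.2 we may assume that:

* $t_0$ does not mention $v$;
* $t^*$ does not mention $v$ if no other index introduces $v$;
* in case (c), neither $t$ nor $t_0$ mentions $y$.

The following two statements hold of $v$.

* $\theta_1(x)$: The name $t(x)$ names a string of the shape of $q^{\rm in}$. Its subtuple corresponding to $h$ is named by $t_0$. Its histories have the same supports as those of $q^{\rm in}$, with $v$ replaced by $x$.
* $\theta_2(x)$: Some string $r$ of the shape of $q$ has its two parts named by $t(x)$ and $t^*(x)$, and satisfies $U_i(r)\subseteq\ell(X(x))$.

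Here $X(x)$ is $X$ with $v$ replaced by $x$. If no $X$ is given, omit the last clause. Take finite sets $F_1\subseteq F_2$ containing their respective parameters, with $v\notin F_2$, and with $y\notin F_1$ in case (c). Choose $n$ large enough for Lemma 4.1 for both statements and for Lemma 2.1 for both names.

Let $v'$ be an $(F_1,n)$-twin of $v$ outside $F_2$, $\operatorname{supp}(q)$ and the given finite set. By richness we can satisfy (c). By $\theta_1(v')$, some string named by $t(v')$ begins with $h$. Substitute it for $q^{\rm in}$ to obtain $q'$.

In a linear order, the new entries lie in $K_q(m)$. In a tree, the history of $c'_m$ has $v'$ in its support, so $c'_m$ is not an entry of $q$. In both cases $q'$ is a string of the shape of $q$, and (a) holds. Lemmas 2.1(a) and 3.2 give $q'\equiv_\kappa q$.

For (b), let $j\in U_i(q')$. Apply Lemma 3.2 to this $\Sigma_{\kappa+1}$ fact, obtaining $\varphi^{\rm in}$ and $\varphi^{\rm out}$. Lemma 2.1(b) gives finite sets $Y'\subseteq\ell(v')$ for $\varphi^{\rm in}$ and $Y\subseteq\ell(v)$ for $\varphi^{\rm out}$. If $t^*$ does not mention $v$, take $Y=\varnothing$.

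Since $\ell(v)\cap n=\ell(v')\cap n$, richness gives an $(F_2,n)$-twin $v''$ of $v$ such that

$$Y\cup Y'\subseteq\ell(v''),\qquad j\in\ell(v'')\ \Longrightarrow\ j\in Y\cup\ell(v').$$

Let $r$ witness $\theta_2(v'')$. By $\theta_1(v'')$, we may apply an automorphism so that $h_r^-(m)=h$. The parts of $r$ satisfy $\varphi^{\rm in}$ and $\varphi^{\rm out}$, so

$$j\in U_i(r)\subseteq\ell(X(v'')).$$

Thus either $j\in\ell(X\setminus\{v\})$, or $v\in X$ and $j\in Y\cup\ell(v')$. This proves (b) for every choice of $v'$ and $q'$ allowed above.

For (d), suppose every such choice has $c'_m>c_m$. Let $F$ be the finite set of excluded vertices other than $v$. Then $v$ satisfies the following statement about $x$:

> For every $(F_1,n)$-twin $x'$ of $x$ outside $F\cup\{x\}$, whenever strings named by $t(x)$ and $t(x')$ share their subtuple corresponding to $h$, the entry corresponding to $m$ is smaller in the first.

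By Lemma 4.1, it also holds of some $(F,n)$-twin $v'\ne v$ of $v$. Applying it to both $v$ and $v'$ gives $c_m<c'_m<c_m$, a contradiction. The other direction is symmetric. ∎

If $q$ extends $p$, we *freshen $q$ over $p$* by moving, one at a time, all vertices introduced at indices $\ge|p|$. We always choose $v'$ different from every vertex considered so far. The result extends $p$ and is $\equiv_\kappa q$. Each vertex introduced at one of its new indices is introduced nowhere else.

For a finite set $W$ of vertices, an extension is *$W$-clean* if no new index introduces a member of $W$. Freshening shows:

**(C)** *Every extension of $p$ is $\equiv_\kappa$ to a $W$-clean extension of $p$, which therefore forces the same facts.*

## 5. A copy that defeats all decoders

For a decoder Ψ, say that:

* $p$ is *$W$-viable* if no $W$-clean extension of $p$ defeats Ψ;
* $(p,W)$ *protects* $w$ if $w\in W$ and no $W$-clean extension of $p$ captures $w$.

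A *clean extension* of $(p,W)$ is a pair $(p',W')$ in which $p'$ is a $W$-clean extension of $p$ and $W'\supseteq W$ is finite. Viability and protection both pass to clean extensions.

**Lemma 5.1.** *Suppose $p$ is $W$-viable and $U_i(p)\subseteq\ell(X)$ with $X$ finite. For every finite $W'\supseteq W$, some $W'$-clean extension of $p$ captures a member of $X$ at $i$.*

*Proof.* Take a generic $H\supset p$ with $\Psi(L_H)\cong G$. By (F1) and richness, $\ell^\Psi(i)=\ell(u)$ for some $u\in X$. Choose $j\in\ell(u)\setminus\ell(X\setminus\{u\})$. By (C), some $W'$-clean extension $q$ forces $j\in\ell^\Psi(i)$.

If $j'\in U_i(q)\setminus\ell(u)$, a further $W$-clean extension forces $j'\in\ell^\Psi(i)$. That extension defeats Ψ, since no label contained in $\ell(X)$ contains both $j$ and $j'$. Hence $q$ captures $u$. ∎

**Lemma 5.2.** *If $p$ is $W$-viable, some $W$-clean extension captures a vertex that is introduced at exactly one index, and this index is at least $|p|$.*

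*Proof.* Choose $u\notin\operatorname{supp}(p)$ and a generic $H\supset p$ with $\Psi(L_H)\cong G$. By (F2), an initial segment $q\supseteq p$ captures $u$ at some $i$. By Lemma 4.2, $u$ is introduced in $q$, and only at new indices.

Freshen $q$ over $p$, avoiding $W$ and using Lemma 4.3(b), starting from $X=\{u\}$. We obtain a $W$-clean extension $q'$ with $U_i(q')\subseteq\ell(X')$, where each member of $X'$ is introduced at exactly one index, a new one. Apply Lemma 5.1 with $W'=W\cup X'$. ∎

The edges of $G$ are used in the next lemma. It says that any point may be added away from a place where a vertex has already been captured.

**Lemma 5.3.** *Suppose $p$ is $W$-viable, $(p,W)$ protects $w$, and $p^\frown d$ is a string. Suppose $p$ captures a vertex $y$ outside the support of the strict history of $d$ in $p^\frown d$. Then $(p^\frown d,W)$ protects $w$.*

*Proof.* Put $m=|p|$, and let $p$ capture $y$ at $i_0$. Suppose a $W$-clean extension $r$ of $p^\frown d$ captures $w$ at $i$. Among its indices $\ge m$, only $m$ can introduce $w$.

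Freshen $r$ over $p$, avoiding $W\cup\{y\}$. The result $r_1$ is a $W$-clean extension of $p$. If $m$ did not introduce $w$, then $r_1$ still captures $w$, contrary to protection. So $m$ did introduce $w$, and

$$U_i(r_1)\subseteq\ell(w)\cup\ell(w'),$$

where $w'$ is introduced only at $m$.

By Lemma 5.1, a $(W\cup\{y,w'\})$-clean extension $r_2$ of $r_1$ captures $w$ or $w'$ at $i$. By protection it captures $w'$. By viability and (C), we may assume that $r_2$ also decides whether $i$ and $i_0$ are adjacent.

The vertex $y$ is not in $S_0$ and is introduced at no index comparable with $m$. Hence $y\notin\operatorname{supp}(r_2^{\rm in})$. By Lemma 4.3(b,c), move $w'$ to a vertex $w''\notin W\cup\{y\}$ whose adjacency to $y$ is the opposite of the forced value.

The resulting string is a $W$-clean extension of $p$. It captures $w''$ at $i$ and $y$ at $i_0$. Being $\equiv_\kappa r_2$, it forces the wrong adjacency between them. It therefore defeats Ψ, contrary to viability. ∎

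List the decoders as $\Psi_0,\Psi_1,\dots$. Given a vertex $w_e$, say that $(p,W)$ *handles* $e$ if $p$ defeats $\Psi_e$, or $(p,W)$ protects $w_e$ for $\Psi_e$.

**Lemma 5.4.** *Suppose $(p,W)$ handles every $e<n$ and $p^\frown d$ is a string. Then some $(r,W')$ handles every $e<n$, where $r$ extends $p$ and contains $d$, and $W'\supseteq W$ is finite.*

*Proof.* Call $r$ a *$d$-extension* of $(p,W)$ if it extends $p$, contains $d$, and no new index other than that of $d$ introduces a member of $W$.

We treat each $e<n$ in turn, replacing $(p,W)$ by a clean extension. If $d$ ever enters $p$, we are done. Otherwise we arrange one of the following for $\Psi_e$.

1. $p$ defeats $\Psi_e$.
2. $p$ is $W$-viable and captures some $y\in W$ outside the support of the strict history of $d$ in $p^\frown d$.
3. No $d$-extension of $(p,W)$ is $W'$-viable, for any finite $W'\supseteq W$.

Each alternative persists under clean extensions not containing $d$. For the second, this is because $y\in W$.

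Suppose (3) fails, as witnessed by $r$ and $W'$. Let $m$ be the index of $d$. By Lemma 5.2, we may extend $r$ in a $W'$-clean way so that it captures a vertex $y$ introduced at exactly one index $k$, with $k>m$.

Move each member of $W$ introduced at $m$ to a new vertex. If $L$ is a linear order and $k$ is a descendant of $m$, the territory of $k$ lies on one side of the entry at $m$. In this case use Lemma 4.3(d) to move that entry weakly toward that side each time. The result $q$ is a $W$-clean extension of $p$. By Lemma 4.3(b) it still captures $y$, which is still introduced only at $k$.

Assume $d$ is not in $q$. Then $d\notin K_q(k)$, for the following reasons.

* In a tree, all proper ancestors of the node $d$ already occur in $p$.
* In a linear order, if $k$ is not a descendant of $m$, then $K_q(k)$ is disjoint from $K_q(m)$, which contains $d$.
* In the remaining case, the entry at $m$ separates $d$ from $K_q(k)$.

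So $k$ is not an ancestor of the last index of $q^\frown d$. Replace $(p,W)$ by $(q,W\cup\{y\})$. If this pair is viable, (2) holds. If not, a clean extension satisfies (1).

After treating all $e<n$, append $d$. The requirements in case (1) remain handled, and so do those in case (2), by Lemma 5.3. Every $W$-clean extension of $p^\frown d$ is a $d$-extension. We can therefore defeat the decoders in case (3), one after another, by $W$-clean extensions. ∎

**Theorem 5.5.** *There is an enumeration $H$ of $L$ such that $\Psi_e(L_H)\not\cong G$ for every $e$.*

*Proof.* Fix an enumeration $d_0,d_1,\dots$ of $L$. Start with the empty string and $W=\varnothing$. At stage $n$, the pair $(p,W)$ handles every $e<n$, and we do three things.

First, if $p$ is not $W$-viable for $\Psi_n$, extend it cleanly to defeat $\Psi_n$. Otherwise choose $w_n\notin\operatorname{supp}(p)$ and add it to $W$. By Lemma 4.2(b,c), a clean extension capturing $w_n$ would defeat $\Psi_n$. So $w_n$ is protected.

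Second, if $d_n$ is not in $p$, add it by Lemma 5.4.

Third, if $p$ has an extension in the $n$th set in the definition of genericity, pass to a $W$-clean such extension, using (C).

The union $H$ is a generic enumeration. For each $e$, either an initial segment defeats $\Psi_e$, or no initial segment captures $w_e$. In the second case, (F2) shows that the label $\ell(w_e)$ does not occur in $\Psi_e(L_H)$. ∎

**Proof of Theorem A.** For a structure $M$ in the language of $A_G$, define $\Lambda(M)\in\Omega$ by listing the vertex sort in increasing order, reading off the edges, and defining labels by the $\Sigma_{\kappa+1}$ formulas of Section 2. Use a fixed default if the vertex sort is not an infinite graph. If $M\cong A_G$, then $\Lambda(M)\cong G$.

Take as decoders the maps $\Lambda\circ\Theta$, for $\Theta\in\mathfrak F$ with the appropriate domain and range. Choose a rich $G$ satisfying Lemma 4.1 for all of the countably many pairs $(\Phi,s_0)$, for both orders and trees. Let $A=A_G$, which has Scott rank at most $\kappa+2$.

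Suppose $L$ satisfies condition 1. The Borel sets $\{g:\Phi(g^{-1}A)\cong L\}$, for $\Phi\in\mathfrak F$, cover the space of bijections. By the Baire category theorem, one of them is comeager in some $[s_0]$. Theorem 5.5 then gives a copy of $L$ that no map in $\mathfrak F$ sends to a copy of $A$. So condition 2 fails. ∎

## 6. Recovery up to rank β·ω+1

We prove Theorem C(1). Removing the finite part of β does not change β·ω, so assume β is a limit. Put $\lambda=\beta\cdot\omega$.

Let $A$ be a structure of Scott rank at most $\lambda+1$ in a finite relational language, and let $T\cong T_A$. Each node of $T$ represents a tuple of distinct elements of $A$ and is labeled by its atomic type. Each one-element extension of that tuple is represented by infinitely many children. All procedures below are uniform in $T$.

Let $\approx_\gamma$ be the symmetric back-and-forth relations on $A$. Thus $\approx_0$ is equality of atomic types, and $\bar a\approx_\gamma\bar b$ means that, for each $\varepsilon<\gamma$, every extension of either tuple is $\approx_\varepsilon$ to an extension of the other. Quantifiers over extensions can be replaced by quantifiers over nodes. So, for tuples selected from nodes of $T$, the relation $\approx_\gamma$ is uniformly computable from $T^{(2\gamma+1)}$ (see [GHK, §2.3]).

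Put $Y_\gamma=T^{(\beta+\gamma)}$. The key arithmetic fact is:

**(Y)** *For $0<\eta<\lambda$ we can effectively find $\gamma<\eta$ such that $Y_\gamma$ decides $\approx_\eta$.*

To see this, write $\eta=\beta k+r$ with $k<\omega$ and $r<\beta$. If $r>0$, take $\gamma=\beta k$; then $2\eta+1<\beta(k+1)=\beta+\gamma$. If $r=0$, take $\gamma=\beta(k-1)+1$; then $\beta+\gamma=\eta+1=2\eta+1$. In particular, $Y_\gamma$ always decides $\approx_\gamma$.

### Strategies

A *request* is a pair $u=(\sigma,f)$, where $\sigma\in T$ and $f$ lists some of the coordinates of σ without repetition. It denotes a tuple $\bar a_u$, whose length we write as $|u|$. A *position* is a request that lists all the coordinates.

Write $u\sqsubseteq_\gamma u'$ if $\bar a_u$ is $\approx_\gamma$ to an initial segment of $\bar a_{u'}$. Write $u\sqsubseteq_\infty u'$ if both the node and the list of $u'$ extend those of $u$. These relations are transitive and become finer as the subscript increases. They have the following amalgamation property.

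**(A)** *Suppose $\gamma<\eta\le\infty$, $p\sqsubseteq_\eta u$, $|u|=|p|$ and $p\sqsubseteq_\eta p'$. Then there is $u'$ with $u\sqsubseteq_\infty u'$, $|u'|=|p'|$ and $p'\sqsubseteq_\gamma u'$.*

Indeed, one back-and-forth step gives $\bar c$ with $\bar a_u\bar c\approx_\gamma\bar a_{p'}$. Extend the node of $u$ to include any missing elements of $\bar c$, and list them accordingly.

A *$(\gamma_n)$-strategy* is a function $R$ assigning to every nonempty sequence of positions $p_0,\dots,p_n$ a request $u$ with $|u|=|p_n|$ and $p_n\sqsubseteq_{\gamma_n}u$. If all $\gamma_n$ equal γ, it is a *γ-strategy*. A *play* of $R$ is an infinite sequence of positions with

$$R(p_0,\dots,p_n)\sqsubseteq_\infty p_{n+1}\quad\text{for all }n.$$

Say that $Q$ *refines* $R$ if every play of $Q$ has a subsequence, with the same first term, that is a play of $R$. Refinement is transitive.

**Lemma 6.1.** *Let $\gamma_0\le\gamma_1\le\cdots$ be a computable sequence below both λ and η, where $\eta\le\infty$, and suppose $Y_{\gamma_0}$ decides $\sqsubseteq_\eta$. Let $R_n$ be total functions, uniformly computable from $Y_{\gamma_n}$. We can uniformly find a $(\gamma_n)$-strategy $Q$, with move $n$ uniformly computable from $Y_{\gamma_n}$, such that whenever the $R_n$ converge pointwise to an η-strategy $R$, the strategy $Q$ refines $R$.*

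*Proof.* Make each $R_n$ an η-strategy by replacing any illegal value by the last input position. This does not affect convergence to an η-strategy.

Along a partial play $p_0,\dots,p_n$, we maintain a stack $0=m_0<\dots<m_j=n$ with

$$p_{m_0}\sqsubseteq_\eta\cdots\sqsubseteq_\eta p_{m_j}.$$

At move $n$, take the least $i$ such that either $i=j$ or $R_n(p_{m_0},\dots,p_{m_i})\not\sqsubseteq_\infty p_{m_{i+1}}$. Put $u=R_n(p_{m_0},\dots,p_{m_i})$. By (A), we can search for $u'$ with $u\sqsubseteq_\infty u'$, $|u'|=|p_n|$ and $p_n\sqsubseteq_{\gamma_n}u'$. Play $u'$.

The next stack is $m_0,\dots,m_i,n+1$. It has the required property because $p_{m_i}\sqsubseteq_\eta u\sqsubseteq_\infty p_{n+1}$. On sequences that are not partial plays, let $Q$ return the last position.

Suppose that, in an infinite play, the entries $m_0,\dots,m_i$ have stabilized and $R_n$ has converged on the corresponding sequence. If the stack is later cut at $i$, the new entry fulfills the request of $R$ and is never removed. If it is never cut there again, the existing next entry is permanent and fulfills that request. By induction every entry stabilizes, and the permanent entries form a play of $R$. ∎

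For $\xi<\eta<\lambda$, a *descent from η to ξ* is a computable operation $\mathcal D$ on program indices with two properties:

* for **every** $e$, the program $\mathcal D(e)$ with oracle $Y_\xi$ computes a ξ-strategy;
* if $e$ with oracle $Y_\eta$ computes an η-strategy, then that ξ-strategy refines it.

**Lemma 6.2.** *Let $(\gamma_n)$ be computable and strictly increasing below λ, and let descents $\mathcal D_n$ from $\gamma_{n+1}$ to $\gamma_n$ be given uniformly. Let $Q$ be a $(\gamma_n)$-strategy with move $n$ uniformly computable from $Y_{\gamma_n}$. Then we can uniformly find a $Y_{\gamma_0}$-computable $\gamma_0$-strategy refining $Q$.*

*Proof.* For each sequence $h$ of $n\ge0$ positions, define a program $Q_h$ with oracle $Y_{\gamma_n}$ by

$$Q_h(p)=Q(h^\frown p),\qquad Q_h(p,p_1,\dots,p_j)=\mathcal D_n(Q_{h^\frown p})(p_1,\dots,p_j)\quad(j\ge1).$$

The recursion theorem supplies the indices. Since a descent returns a strategy on every index, each $Q_h$ is a total $\gamma_n$-strategy. Consequently $\mathcal D_n(Q_{h^\frown p})$ refines $Q_{h^\frown p}$.

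In a play $p_0,p_1,\dots$ of $Q_\varnothing$, the position $p_1$ fulfills $Q(p_0)$. The tail starting at $p_1$ has a subsequence starting at $p_1$ that is a play of $Q_{(p_0)}$. The second term of that subsequence fulfills $Q(p_0,p_1)$. Continuing in this way extracts a play of $Q$. ∎

**Lemma 6.3.** *Descents exist uniformly for all $\xi<\eta<\lambda$.*

*Proof.* Use effective transfinite recursion on η. Let an index $e$ be given.

Suppose $\eta=\gamma+1$. The limit lemma gives total, uniformly $Y_\gamma$-computable functions $R_n$ that converge to the function computed by $e$ from $Y_\eta$, whenever that function is total. By (Y), Lemma 6.1 applies with all $\gamma_n=\gamma$. If $\xi<\gamma$, follow this by the descent from γ to ξ.

Suppose η is a limit. By (Y), choose a computable strictly increasing sequence $(\gamma_n)$ cofinal in η, with $\gamma_0>\xi$, such that $Y_{\gamma_0}$ decides $\sqsubseteq_\eta$. Regard $Y_\eta$ as the effective join of the $Y_{\gamma_n}$. Let $R_n$ run $e$ for $n$ steps, returning a default if it has not halted or if it queries a level above $\gamma_n$. Apply Lemma 6.1, then Lemma 6.2, and then the descent from $\gamma_0$ to ξ. ∎

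**Proof of Theorem C(1).** We first recall the genericity criterion of [GHK, §2.4]. Suppose $B\subseteq A$ satisfies:

**(∗)** For all $\bar a$ in $B$ and $\bar c$ in $A$, there is $\bar d$ in $B$ with $\bar a\bar c\approx_\lambda\bar a\bar d$.

Then $B\cong A$. Indeed, given $\bar a$ in $B$ and $c$ in $A$, apply (∗) to $c$ together with witnesses for a $\Sigma_{\lambda+1}$ definition of the orbit of $\bar ac$. This gives $d\in B$ with $\bar ad$ automorphic to $\bar ac$. So the pairs consisting of a tuple in $B$ and an automorphic tuple in $A$ form a back-and-forth system.

Define an ∞-strategy $R$ as follows. List the pairs $(\nu,\tau)$ of nodes with τ extending ν. Given $p_n=(\sigma,f)$, request $(\sigma',f)$, where $\sigma'$ properly extends σ and supplies witnesses to (∗) for those of the first $n$ pairs in which σ extends ν. Here ν represents $\bar a$ and τ represents $\bar a\bar c$.

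The nodes in any play of $R$ form a path whose set of elements satisfies (∗), and the lists enumerate that set. The strategy $R$ is computable from $T^{(\lambda+1)}$.

Put $\gamma_n=\beta n$, so that $T^{(\lambda)}$ is equivalent to the effective join of the $Y_{\gamma_n}$. By the limit lemma, $R=\lim_s R^s$ for total, uniformly $T^{(\lambda)}$-computable functions $R^s$. Let $R_n(x)=R^s(x)$ for the largest $s\le n$ whose computation halts within $n$ steps and queries no level above $\gamma_n$. Use a default if there is no such $s$. Then $R_n$ is uniformly $Y_{\gamma_n}$-computable, and $R_n\to R$ pointwise.

Since $T$ decides $\sqsubseteq_\infty$, Lemmas 6.1–6.3 give a 0-strategy $S$ refining $R$ and computable from $Y_0=T^{(\beta)}$. Play against $S$ from the root, answering each request by listing its remaining coordinates.

The resulting positions satisfy $p_n\sqsubseteq_0p_{n+1}$, so their atomic diagrams are compatible. A subsequence is a play of $R$. Hence the union of the diagrams has domain ω and is isomorphic to $A$. It is uniformly computable from $T^{(\beta)}$. ∎

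## 7. The remaining deductions

For each Turing functional, consider the map that applies it to the βth jump of the input structure, returning a default when the output is not a structure. This map is $\mathbf\Sigma^0_{\beta+n}$-measurable for some finite $n$.

**Proof of Corollary B.** Apply Theorem A to these maps for all computable β at once. Either of the two equalities of spectra mentioned in the corollary would imply β-jump equivalence. ∎

**Proof of Theorem C(2).** Fix β and apply Theorem A to these maps with $\kappa=\beta\cdot\omega$, which is a power of ω exceeding every $\beta+n$. The resulting structure $A$ has Scott rank at most $\beta\cdot\omega+2$ and is not β-jump equivalent to any linear order or tree. Its rank cannot be smaller, since part (1) would then make it β-jump equivalent to $T_A$. All the arguments relativize. ∎

In Corollary B the number of jumps may even depend on the copy, provided it is a computable ordinal. The theorems do not settle the variant in which it may be any ordinal computable *in that copy*.
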